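\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{condition}{Condition}
\newtheorem{remark}{Remark}

\begin{document}

\centerline{\sc \Large A Short Proof of Asymptotic Normality}
\vspace{0.4pc}
\centerline{\sc \Large for Discretely Observed Multiscale Diffusions}
\vspace{2pc}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

ABSTRACT. \hspace{1pc} Gailus and Spiliopoulos proved that a minimum contrast estimator (MCE), computed from discrete observations of the slow component of a small-noise multiscale diffusion, is consistent, asymptotically normal, and asymptotically efficient. We give a short, self-contained proof. One corrector and one stopping time describe the slow process in both the averaging and the homogenization regime. The limit law then follows from a comparison of two values of the contrast, which is never differentiated. The same comparison covers the simplified estimator (SMCE) and high-frequency observations. It also shows that the limit law of the SMCE is in general not centered.

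\section{Introduction}

Let a slow process $X=X^\varepsilon$ in $\mathbb R^m$ and a fast process $Y=Y^\varepsilon$ in $\mathbb R^{d-m}$ start from $(x_0,y_0)$ and evolve on $[0,T]$ according to
\begin{align}
dX_t&=\Big(\frac\epsilon\delta b_\theta+c_\theta\Big)(X_t,Y_t)dt+\sqrt\epsilon\,\sigma(X_t,Y_t)dW_t,\label{model}\\
dY_t&=\Big(\frac\epsilon{\delta^2}f+\frac1\delta g\Big)(X_t,Y_t)dt+\frac{\sqrt\epsilon}\delta\Big(\tau_1(X_t,Y_t)dW_t+\tau_2(X_t,Y_t)dB_t\Big).\nonumber
\end{align}
The Wiener processes $W$ and $B$ are independent, and $\varepsilon=(\epsilon,\delta(\epsilon))$ tends to zero in one of two ways:
\begin{enumerate}
\item $\epsilon/\delta\to\infty$ (the $\infty$ regime, or homogenization);
\item $\epsilon/\delta\to\gamma\in(0,\infty)$ (the $\gamma$ regime, or averaging).
\end{enumerate}
One observes $X$ at the times $t_k=k\Delta$, $k=1,\dots,n$, where $\Delta=T/n$, and wishes to estimate the true value $\theta_0$ of $\theta$.

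Small-noise inference on a single scale is classical; see \cite{Kut} for continuous data and \cite{GC,GLV,SU} for discrete data. Multiscale models are treated in \cite{PPS,PS} when the noise is of order one, and in \cite{GS17,SC} when it is small and the data are continuous. For discrete data from (\ref{model}), Gailus and Spiliopoulos \cite{GS} introduced the MCE. Their main result (Theorems 3 and 4 and Lemma 1 of \cite{GS}) is that it is consistent and asymptotically normal for each fixed $n$, with an explicit covariance that tends to the inverse Fisher information as $n\to\infty$. A counterpart for fractional noise is in \cite{BGS}.

The proof in \cite{GS} starts from a law of large numbers and ergodic estimates in every $L^p$, for the details of which it refers to \cite{GS17}. It goes on to a pathwise expansion of $X$, a modulus of continuity for the contrast, and a term-by-term analysis of the gradient and Hessian of the contrast. Our purpose is to reach the same result, Theorem \ref{main} below, by a shorter route. No result of \cite{GS17,GS}, and no averaging or fluctuation theorem, is used as an input.

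Let us describe the approach. Firstly, a single corrector turns $X$ into a small perturbation of the averaged equation, by the same computation in both regimes. Secondly, we stop the system when $X$ leaves a tube about its limit or $|Y|$ reaches a large threshold. One Lyapunov inequality gives every bound needed before that time, and also shows that stopping is unlikely. This removes the $L^p$ theory. Thirdly, the contrast is the squared norm of a residual that is nearly affine in $\theta$, so it is nearly quadratic by the Cauchy--Schwarz inequality. This removes the modulus of continuity, the gradient, and the Hessian. Since the error bound is uniform in $n$, it serves for high-frequency data as well.

Several ingredients are borrowed. The corrector method goes back to \cite{PSV,PV1,PV2}. Our Theorem \ref{fluct} is a form of the fluctuation theorem of Spiliopoulos \cite{Sp}, who uses the same Poisson equations and also stops the slow process to control a Taylor remainder. The splitting (\ref{split}) of the residual appears, on a single scale, in Guy, Lar\'edo and Vergu \cite{GLV}. The device of comparing an estimator with the minimizer of a quadratic approximation is taken from Pakes and Pollard \cite{PP}; see also \cite[Theorem 5.23]{vdV}.

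Section \ref{S:prelim} lists the assumptions. Sections \ref{S:fluct} and \ref{S:fixed} prove the main result. Section \ref{S:smce} treats the SMCE and corrects the mean of its limit law, Section \ref{S:hf} treats high-frequency data, and Section \ref{S:concl} concludes. The Appendix proves the standard facts on the Poisson equation, which \cite{GS} quotes from the literature.

\section{Preliminaries and Assumptions}\label{S:prelim}

Put $V=(W,B)$, $\tau=(\tau_1,\tau_2)$, $w(y)=(1+|y|^2)^{1/2}$, and
\[
\kappa=\delta/\epsilon,\qquad \kappa_0=\lim\kappa,\qquad \rho=\delta/\sqrt\epsilon=\kappa\sqrt\epsilon .
\]
Thus $\kappa_0=0$ in the $\infty$ regime and $\kappa_0=1/\gamma$ in the $\gamma$ regime. In both, the fast process runs on the time scale $\rho^2$, and its generator for frozen $x$ is
\[
L_x=(f+\kappa_0g)(x,\cdot)\cdot\nabla_y+\tfrac12\tau\tau^T(x,\cdot):\nabla_y^2 .
\]
The parameter set $\Theta\ni\theta_0$ is open and bounded. \emph{Locally uniformly} means uniformly for $(\theta,x)$ in compact subsets of $\bar\Theta\times\mathbb R^m$, and \emph{polynomial growth} means a locally uniform bound $Cw(y)^p$.

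A family of functions of $y$ is \emph{bounded in $\mathcal H^j$} if, for some $\alpha\in(0,1)$, $C$ and $p$, the $C^{j,\alpha}$ norms of its members on the unit ball about any $y$ are at most $Cw(y)^p$. A continuous function $h$ of $(\theta,x,y)$ is \emph{regular} if it is $C^2$ in $x$ and $h,\nabla_xh,\nabla_x^2h$ are bounded in $\mathcal H^0$ locally uniformly. Products of regular functions are regular.

The following four conditions are in force throughout.

\begin{condition}\label{C1} (Regularity)
The functions $b,c,f,g,\tau\tau^T$ are regular, and $b,c$ have two derivatives in $\theta$ of polynomial growth. The matrices $\sigma$ and $\tau$ are continuous, $\sigma$ has polynomial growth, $\tau$ is bounded, and $\sigma\sigma^T$ and $\tau_2\tau_2^T$ are uniformly nondegenerate.
\end{condition}

\begin{condition}\label{C2} (Recurrence)
$\sup_x\,(f+\kappa_0g)(x,y)\cdot y\to-\infty$ as $|y|\to\infty$.
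\end{condition}

Under these conditions $L_x$ has a unique invariant probability measure $\mu_x$ \cite{Ver}. We write $\bar h(x)=\int h(x,y)\mu_x(dy)$.

\begin{condition}\label{C3} (Centering)
In the $\infty$ regime, $\bar b_\theta=0$.
\end{condition}

\begin{condition}\label{C4} (Relative Rates)
The ratio $(\kappa-\kappa_0)/\sqrt\epsilon$ has a finite limit $\nu$.
\end{condition}

\begin{remark}
These are Conditions 1--4 of \cite{GS}, in whose notation $\nu=1/\ell_\infty$ or $\nu=-1/(\gamma^2\ell_\gamma)$. We have dropped the growth conditions in $x$ and spelled out what is tacit there. Boundedness of $\tau$ and $\Theta$ and uniformity in $\theta$ are used in \cite{GS} and are stated explicitly in the sequel \cite{BGS}. Continuity of $\sigma$ and $\tau$ serves to average the quadratic variation of $X$; the ergodic lemma available for this in \cite{GS} requires two H\"older continuous derivatives.
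\end{remark}

The next lemma is of a well-known type \cite{PV2,XZ}. A proof under the present conditions is in the Appendix.

\begin{lemma}\label{poisson}
For regular $h$ there is a unique function $u=\mathcal Gh$, of class $C^2$ in $y$ and of polynomial growth, such that $L_xu=\bar h-h$ and $u(x,0)=0$. The functions $\bar h,u,\nabla_yu,\nabla_y^2u$ are regular. Moreover, given $p$ and a compact set of values of $x$, there are $C$ and $p'$ such that $|h(x,\cdot)|\le w^p$ implies $|\bar h(x)|\le C$ and $|\nabla_yu(x,\cdot)|\le Cw^{p'}$.
\end{lemma}

Define $\chi$, $\lambda$, $\Phi$, and $J$, in this order, by
\[
\begin{array}{lllll}
\infty\text{ regime:}&\chi=\mathcal Gb,&\lambda=c+\nabla_y\chi\,g,&\Phi=\mathcal G\lambda,&J=\nu\nabla_y\Phi\,g;\\[2pt]
\gamma\text{ regime:}&\chi=0,&\lambda=c+\gamma b,&\Phi=\mathcal G\lambda,&J=\nu(\nabla_y\Phi\,g-\gamma^2b).
\end{array}
\]
In both regimes set
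\[
\Sigma=(\sigma,0)+\nabla_y(\chi+\kappa_0\Phi)\tau,\qquad q=\Sigma\Sigma^T .
\]
The functions $\lambda,J,q$ are those of \cite{GS}. (In the $\gamma$ regime the generator there is $\gamma L_x$, so that $\nabla_y\Phi_\gamma=\kappa_0\nabla_y\Phi$.)

We record three consequences of Lemma \ref{poisson}. Firstly, $\bar\lambda^\theta(x)$ is regular. Its gradient in $x$ is a locally uniform limit of difference quotients, and so is continuous in $(\theta,x)$.

Secondly, $\bar\lambda^\theta$ depends linearly on $(b_\theta,c_\theta)$. The last assertion of the lemma, applied to differences in $\theta$, therefore bounds the first and second difference quotients of $\bar\lambda^\theta$ in $\theta$. Hence, locally uniformly,
\begin{equation}\label{taylor}
\bar\lambda^{\theta_0+v}(x)=\bar\lambda^{\theta_0}(x)+\nabla_\theta\bar\lambda^{\theta_0}(x)v+O(|v|^2),
\end{equation}
and in particular $\nabla_\theta\bar\lambda^{\theta_0}$ is continuous in $x$.

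Thirdly, the moments of $\mu_x$ are locally bounded. On a compact set of $(\theta,x)$, a continuous $h=O(w^p)$ can be approximated, for any $\eta>0$, by a smooth compactly supported $h'$ with
\begin{equation}\label{approx}
|h-h'|\le\eta w^{p+1},\qquad\text{and hence}\qquad|\bar h-\bar h'|\le C\eta .
\end{equation}
So $\bar h$ is continuous; this applies to $\bar J$ and $\bar q$. Moreover, $\bar q$ is positive definite. Indeed, if $e^T\Sigma=0$, then the second block of $\Sigma$ gives $e^T\nabla_y(\chi+\kappa_0\Phi)=0$, and the first then gives $e^T\sigma=0$, so $e=0$.

Let $\bar X^\theta$ solve $d\bar X^\theta_t=\bar\lambda^\theta(\bar X^\theta_t)dt$ with $\bar X_0^\theta=x_0$. As the definition of the estimator requires, it is assumed to exist on $[0,T]$ for each $\theta\in\bar\Theta$. It is then continuous in $(\theta,t)$. Write $A^\theta_t,\bar J^\theta_t,\bar q^\theta_t$ for the values of $\nabla_x\bar\lambda^\theta,\bar J^\theta,\bar q^\theta$ at $\bar X^\theta_t$, and let
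\[
\partial_tZ^\theta(t,s)=A^\theta_tZ^\theta(t,s),\quad Z^\theta(s,s)=1_m,\qquad\qquad H_t=(\nabla_\theta\bar\lambda^{\theta_0})(\bar X^{\theta_0}_t).
\]
An omitted parameter is always $\theta_0$. The symbols $O_P$ and $o_P$ refer to $\epsilon\to0$ and are uniform in time.

\section{Asymptotic Behavior of $X^\varepsilon$}\label{S:fluct}

Let $(X,Y)$ be any solution of (\ref{model}) with $\theta=\theta_0$. We shall see that the probability of explosion by time $T$ tends to zero, so all quantities may be defined arbitrarily on that event. Put $z=X-\bar X$ and define $N$ by
\begin{equation}\label{Ndef}
dz_t=A_tz_tdt+\sqrt\epsilon\,(\bar J_tdt+dN_t),\qquad N_0=0 .
\end{equation}

\begin{theorem}\label{fluct}
We have $z_t=O_P(\sqrt\epsilon)$. Let $G=G^\epsilon$ be deterministic matrix functions on $[0,T]$ whose supremum and total variation are bounded uniformly in $\epsilon$. If $\int_0^TG_t\bar q_tG_t^Tdt\to\Xi$, then $\int_0^TG_tdN_t$ converges in distribution to $\mathcal N(0,\Xi)$.
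\end{theorem}

\begin{proof}
Fix a closed ball $K$ containing all points within distance $1$ of the path $\bar X$. Let $O^*(\eta)$ denote a function bounded on $K\times\mathbb R^{d-m}$ by $C\eta w^p$, with $C$ and $p$ independent of $\epsilon$. Let $o^*(1)$ denote such a function with $\eta\to0$. Functions are evaluated at $(X_t,Y_t)$.

\medskip\noindent\emph{Step 1: the corrector.} Let $u=\mathcal Gh$ with $h$ regular. Since $\delta=O(\epsilon)$, It\^o's formula gives, while $X_t\in K$,
\begin{equation}\label{ito}
\delta\,du=\kappa^{-1}\big(Lu+(\kappa-\kappa_0)\nabla_yu\,g\big)dt+O^*(\epsilon)dt+\sqrt\epsilon\,\big(\nabla_yu\,\tau+O^*(\epsilon)\big)dV .
\end{equation}
The $O^*$ terms are those containing a derivative in $x$. Put $\psi=\chi+\kappa\Phi$. By (\ref{ito}), the drift of $X+\delta\psi$ is
\[
\bar\lambda+\big[\kappa^{-1}(b+L\chi)+c+(1-\kappa_0/\kappa)\nabla_y\chi\,g-\lambda\big]+(\kappa-\kappa_0)\nabla_y\Phi\,g+O^*(\epsilon).
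\]
The bracket is $0$ in the $\infty$ regime and $(\kappa^{-1}-\gamma)b$ in the $\gamma$ regime. By Condition \ref{C4}, therefore,
\begin{equation}\label{corrected}
d(X+\delta\psi)=\bar\lambda(X)dt+\sqrt\epsilon\,(J^\epsilon dt+\Sigma^\epsilon dV),\qquad J^\epsilon=J+o^*(1),\quad\Sigma^\epsilon=\Sigma+o^*(1).
\end{equation}

\medskip\noindent\emph{Step 2: stopping.} Choose $p_0\ge1$ with $|g\cdot y|\le Cw^{p_0}$ for $x\in K$, and set
\[
\zeta=T\wedge\inf\{t:\ |z_t|\ge1\ \text{ or }\ w^{p_0}(Y_t)\ge\rho^{-1/2}\}.
\]
In both regimes $|\kappa-\kappa_0|\le C\min(\kappa,\sqrt\epsilon)\le C\rho^{1/2}$, so $(\kappa-\kappa_0)g\cdot y$ is bounded before $\zeta$. For any $p\ge0$, Condition \ref{C2} then bounds the drift of $\rho^2w^{p+2}(Y)$ by
\begin{equation}\label{lyap}
(p+2)\,w^p\,\big[(f+\kappa_0g)\cdot y+C'_p\big]\le C_p-w^p .
\end{equation}
Thus $\rho^2w^{p+2}(Y_{t\wedge\zeta})+\int_0^{t\wedge\zeta}w^p(Y_s)ds+C_p(T-t)$ is a nonnegative supermartingale. Taking expectations gives the first of the bounds
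\begin{equation}\label{moments}
E\int_0^\zeta w^p(Y_t)dt=O(1),\qquad\sup_{t\le\zeta}w^p(Y_t)=o_P(\rho^{-1/2})\qquad\text{for every }p .
\end{equation}
The maximal inequality gives $\sup_{t\le\zeta}w^{p}(Y_t)=O_P(\rho^{-2})$ for every $p$, and replacing $p$ by $8p$ gives the second.

By (\ref{moments}) and Doob's inequality, integrals of $O^*(\eta)$ against $dt$ or $dV$ are $O_P(\eta)$ up to time $\zeta$. Also $\delta\psi=\sqrt\epsilon\rho\psi=o_P(\sqrt\epsilon)$ up to that time. Gronwall's inequality in (\ref{corrected}) now yields $\sup_{t\le\zeta}|z_t|=O_P(\sqrt\epsilon)$. Together with (\ref{moments}), this shows that with probability tending to one neither threshold is reached. Hence $P(\zeta=T)\to1$, which proves the first assertion. The remaining estimates are made on $\{\zeta=T\}$.

\medskip\noindent\emph{Step 3: averaging.} We claim that for every continuous $h$ of polynomial growth,
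\begin{equation}\label{average}
\int_0^th(X_s,Y_s)ds=\int_0^t\bar h(\bar X_s)ds+o_P(1).
\end{equation}
By (\ref{approx}) and (\ref{moments}) we may take $h$ smooth and compactly supported. Multiplying (\ref{ito}) by $\kappa$ gives
\[
(h-\bar h)dt=-\rho^2du+O^*(\sqrt\epsilon)dt+O^*(\sqrt\epsilon)dV .
\]
The integral of the right side is $o_P(1)$ by Step 2, and $\bar h(X_s)=\bar h(\bar X_s)+o_P(1)$. This proves (\ref{average}).

\medskip\noindent\emph{Step 4: the Gaussian limit.} Let $\mathcal M_t=\int_0^{t\wedge\zeta}\Sigma^\epsilon dV$. Since $\bar\lambda(X_t)-\bar\lambda(\bar X_t)=A_tz_t+O_P(\epsilon)$, equations (\ref{Ndef}) and (\ref{corrected}) give
\begin{equation}\label{Nrep}
N_t=\mathcal M_t+\int_0^t\big(J^\epsilon-\bar J_s+O_P(\sqrt\epsilon)\big)ds-\rho\big(\psi(X_t,Y_t)-\psi(x_0,y_0)\big).
\end{equation}
By (\ref{moments}) and (\ref{average}), $N_t=\mathcal M_t+o_P(1)$ and $[\mathcal M]_t=\int_0^t\bar q_sds+o_P(1)$. Integration by parts and the bounds on $G$ show that $\int_0^TG\,dN=\int_0^TG\,d\mathcal M+o_P(1)$, and that the quadratic variation of $\int G\,d\mathcal M$ at time $T$ tends to $\Xi$ in probability. We conclude by the martingale central limit theorem: if continuous local martingales start at zero and their quadratic variations at time $T$ tend in probability to a constant $\Xi$, then their values at time $T$ tend in distribution to $\mathcal N(0,\Xi)$.
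\end{proof}

\section{Statistical Inference for a Fixed Number of Observations}\label{S:fixed}

Let $I_k=(t_{k-1},t_k]$. For a continuous semimartingale $x$, variation of constants gives
\begin{equation}\label{duhamel}
D_k^\theta x:=x_{t_k}-Z^\theta(t_k,t_{k-1})x_{t_{k-1}}=\int_{I_k}Z^\theta(t_k,t)(dx_t-A_t^\theta x_tdt).
\end{equation}
The MCE $\bar\theta$ is any measurable minimizer over $\bar\Theta$ of the contrast
\[
U(\theta)=\sum_{k=1}^nF_k(\theta)^TQ_k(\theta)^{-1}F_k(\theta),\qquad F_k(\theta)=D_k^\theta(X-\bar X^\theta)-\sqrt\epsilon\,j_k(\theta),
\]
where
\[
j_k(\theta)=\int_{I_k}Z^\theta(t_k,t)\bar J^\theta_tdt,\qquad Q_k(\theta)=\int_{I_k}Z^\theta(t_k,t)\bar q_t^\theta Z^\theta(t_k,t)^Tdt .
\]
Set $d_k=\nabla_\theta\bar X_{t_k}-Z(t_k,t_{k-1})\nabla_\theta\bar X_{t_{k-1}}$ and $\Gamma=\sum_kd_k^TQ_k^{-1}d_k$. The derivative is shown to exist below.

\begin{condition}\label{C5} (Identifiability 1)
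If $\theta\in\bar\Theta$ and $\bar X^\theta_{t_k}=\bar X_{t_k}$ for all $k$, then $\theta=\theta_0$.
\end{condition}

\begin{condition}\label{C6} (Identifiability 2)
If $d_kv=0$ for all $k$, then $v=0$.
\end{condition}

Condition \ref{C6} says exactly that $\Gamma^{-1}$, which is the matrix $M(\theta_0;n)$ of \cite{GS}, exists. For a vector parameter this is how Condition 6 of \cite{GS} has to be read.

\begin{theorem}\label{main} (Consistency, Asymptotic Normality, and Efficiency of the MCE)
Fix $n$ and assume Condition \ref{C5}. In either regime, $\bar\theta\to\theta_0$ in probability as $\epsilon\to0$. If Condition \ref{C6} also holds, then $(\bar\theta-\theta_0)/\sqrt\epsilon$ converges in distribution to $\mathcal N(0,\Gamma^{-1})$. Finally, as $n\to\infty$, $\Gamma$ tends to the Fisher information
\[
\mathcal I=\int_0^TH_t^T\bar q_t^{-1}H_tdt .
\]
\end{theorem}

We first expand the contrast, with constants that do not depend on $n$. For an array $e=(e_k)_{k\le n}$, let $\|e\|_\theta^2=\sum_ke_k^TQ_k(\theta)^{-1}e_k$ and $\|e\|=\|e\|_{\theta_0}$, so that $U(\theta)=\|F(\theta)\|_\theta^2$. Write $\theta=\theta_0+v$ and put
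\begin{gather*}
a_k(\theta)=D_k^\theta(\bar X-\bar X^\theta),\qquad S=\|F(\theta_0)\|,\qquad\xi=\frac1{\sqrt\epsilon}\sum_kd_k^TQ_k^{-1}F_k(\theta_0),\\
r=|v|+\sqrt\epsilon,\qquad\omega(v)=|v|+\sup_t\big(|A_t^\theta-A_t|+|\bar J^\theta_t-\bar J_t|+|\bar q_t^\theta-\bar q_t|\big).
\end{gather*}
Here $a$ is the residual for noiseless data and $\xi$ plays the role of the score. The function $\omega$ is bounded and tends to zero with $v$.

\begin{lemma}\label{quad}
Uniformly in $n$ and $\theta\in\bar\Theta$, we have $\|a(\bar\theta)\|\le CS+O_P(\sqrt\epsilon)$ and
\begin{equation}\label{expansion}
U(\theta_0+v)-U(\theta_0)=v^T\Gamma v-2\sqrt\epsilon\,v^T\xi+\omega(v)\,(r^2+rS+S^2)\,O_P(1).
\end{equation}
\end{lemma}

\begin{proof}
By Gronwall's inequality, $|\bar X^\theta-\bar X|\le C|v|$ and $|Z^\theta(t,s)-Z(t,s)|\le C\omega(v)|t-s|$. The eigenvalues of $Q_k(\theta)/\Delta$ lie between positive constants, and $|Q_k(\theta)-Q_k|\le C\Delta\omega(v)$. So the norms $\|\cdot\|_\theta$ are uniformly equivalent, and
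\begin{equation}\label{norms}
\|e\|\le C\Delta^{-1}\max_k|e_k|,\qquad\big|\|e\|_\theta^2-\|e\|^2\big|\le C\omega(v)\|e\|^2 .
\end{equation}
Directly from the definitions,
\begin{equation}\label{split}
F_k(\theta)-F_k(\theta_0)-a_k(\theta)=(Z-Z^\theta)(t_k,t_{k-1})z_{t_{k-1}}+\sqrt\epsilon\,\big(j_k-j_k(\theta)\big).
\end{equation}
The array on the right has norm $\omega(v)O_P(\sqrt\epsilon)$. Since $U(\bar\theta)\le U(\theta_0)$ implies $\|F(\bar\theta)\|\le CS$, the first assertion follows.

Next, (\ref{duhamel}) gives $a_k(\theta)=\int_{I_k}Z^\theta(t_k,t)\Lambda_t^\theta dt$, where
\[
\Lambda_t^\theta:=\bar\lambda^{\theta_0}(\bar X_t)-\bar\lambda^\theta(\bar X^\theta_t)-A_t^\theta(\bar X_t-\bar X^\theta_t)=(\bar\lambda^{\theta_0}-\bar\lambda^\theta)(\bar X_t)+O(|v|^2)=-H_tv+O(|v|^2)
\]
by Taylor's formula in $x$ and (\ref{taylor}). The same identity on $[0,t]$ shows that $\nabla_\theta\bar X_t$ exists and equals $\int_0^tZ(t,s)H_sds$. Consequently,
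\begin{equation}\label{dk}
d_k=\int_{I_k}Z(t_k,t)H_tdt,\qquad|a_k(\theta)+d_kv|\le C\Delta\omega(v)|v| .
\end{equation}
Combining (\ref{split}) and (\ref{dk}), we obtain
\[
F_k(\theta)=F_k(\theta_0)-d_kv+e_k,\qquad\|e\|=\omega(v)\,r\,O_P(1).
\]
The array $(F_k(\theta_0)-d_kv)_k$ has squared norm $U(\theta_0)-2\sqrt\epsilon\,v^T\xi+v^T\Gamma v$ and norm at most $S+C|v|$. By the Cauchy--Schwarz inequality, adding $e$ changes the squared norm by $\omega(v)(r^2+rS)O_P(1)$. By (\ref{norms}), passing from $\|\cdot\|$ to $\|\cdot\|_\theta$ changes it by a further $\omega(v)(r^2+S^2)O_P(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For fixed $n$, Theorem \ref{fluct} gives $S=O_P(\sqrt\epsilon)$, so $a(\bar\theta)\to0$ in probability by Lemma \ref{quad}. The function $a$ is continuous on the compact set $\bar\Theta$. If $a(\theta)=0$, then $\bar X^\theta_{t_k}=\bar X_{t_k}$ by induction on $k$, so $\theta=\theta_0$. This proves consistency.

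By (\ref{Ndef}) and (\ref{duhamel}), $F_k(\theta_0)=\sqrt\epsilon\int_{I_k}Z(t_k,t)dN_t$. Hence
\begin{equation}\label{score}
\xi=\int_0^TG_tdN_t,\qquad\text{where }G_t=d_k^TQ_k^{-1}Z(t_k,t)\text{ for }t\in I_k .
\end{equation}
Since $\int_0^TG_t\bar q_tG_t^Tdt=\Gamma$, Theorem \ref{fluct} shows that $\xi$ converges in distribution to $\mathcal N(0,\Gamma)$.

Now compare $\bar v=\bar\theta-\theta_0$ with $v^*=\sqrt\epsilon\,\Gamma^{-1}\xi=O_P(\sqrt\epsilon)$, which minimizes the quadratic in (\ref{expansion}). Both tend to zero in probability, so at both the error term in (\ref{expansion}) is $o_P(r^2)$. With probability tending to one, $\theta_0+v^*\in\Theta$, and then
\begin{equation}\label{compare}
0\ge U(\theta_0+\bar v)-U(\theta_0+v^*)=(\bar v-v^*)^T\Gamma(\bar v-v^*)+o_P\big(|\bar v-v^*|^2+\epsilon\big).
\end{equation}
As $\Gamma$ is positive definite, $\bar v-v^*=o_P(\sqrt\epsilon)$. Thus $\bar v/\sqrt\epsilon=\Gamma^{-1}\xi+o_P(1)$, which proves asymptotic normality.

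Finally, as $n\to\infty$ we have $d_k/\Delta=H_{t_k}+o(1)$ and $Q_k/\Delta=\bar q_{t_k}+o(1)$ uniformly in $k$. So $\Gamma$ differs by $o(1)$ from a Riemann sum for $\mathcal I$.
\end{proof}

\section{The Simplified Estimator}\label{S:smce}

The SMCE $\tilde\theta$ minimizes $\sum_k|D_k^\theta(X-\bar X^\theta)|^2$. In other words, one replaces $Q_k(\theta)$ by $\Delta1_m$ and $j_k(\theta)$ by $0$ in the contrast. With the original $Q_k$ and $j_k$, put
\[
\Psi=\frac1\Delta\sum_kd_k^Td_k,\qquad\Xi=\frac1{\Delta^2}\sum_kd_k^TQ_kd_k,\qquad\beta=\frac1\Delta\sum_kd_k^Tj_k .
\]

\begin{theorem}\label{smce}
Fix $n$. Under Condition \ref{C5}, $\tilde\theta\to\theta_0$ in probability. If Condition \ref{C6} also holds, then $(\tilde\theta-\theta_0)/\sqrt\epsilon$ converges in distribution to $\mathcal N(\Psi^{-1}\beta,\Psi^{-1}\Xi\Psi^{-1})$.
\end{theorem}

\begin{proof}
The proof of Lemma \ref{quad} applies with the two replacements. The term $S^2$ in (\ref{expansion}) disappears, because the norm no longer depends on $\theta$. The residual at $\theta_0$ becomes $F_k(\theta_0)+\sqrt\epsilon j_k$, whose norm is at most $C(S+\sqrt\epsilon)$. The matrix $\Gamma$ becomes $\Psi$, and $\xi$ becomes
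\[
\beta+\int_0^T\tilde G_tdN_t,\qquad\text{where }\tilde G_t=\Delta^{-1}d_k^TZ(t_k,t)\text{ for }t\in I_k .
\]
By Theorem \ref{fluct} this converges in distribution to $\mathcal N(\beta,\Xi)$. Consistency and (\ref{compare}) follow as before.
\end{proof}

\begin{remark}
Theorems 6 and 9 of \cite{GS} state a centered limit for the SMCE. This is correct when $\bar J=0$, for instance when $\nu=0$, but not in general. Take scalar processes with $b=\sigma=\tau_2=1$, $c_\theta=\theta$, $f=-y$, $g=\tau_1=0$, $x_0=0$, and $\epsilon/\delta=1+\sqrt\epsilon$. Then $\bar X^\theta_t=(1+\theta)t$. For any $n$, with probability tending to one,
\[
\tilde\theta=X_T/T-1=\theta_0+\sqrt\epsilon\,(1+W_T/T).
\]
The limit law is $\mathcal N(1,1/T)$, as Theorem \ref{smce} predicts.
\end{remark}

\section{High-Frequency Observation}\label{S:hf}

Now let $\Delta\to0$ together with $\epsilon$. The identifiability conditions take the following form, as in \cite{GS}.

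\begin{condition}\label{C7} (Identifiability 3)
If $\theta\in\bar\Theta$ and $\Lambda^\theta_t=0$ for all $t$, then $\theta=\theta_0$.
\end{condition}

\begin{condition}\label{C8} (Identifiability 4)
The matrix $\int_0^TH_t^TH_tdt$ is invertible.
\end{condition}

For normality we also use the next condition. It is not listed in \cite{GS}, but the proofs there presuppose bounded derivatives of these three functions; see those of Theorem 8 and Lemma 13. We did not need it for fixed $n$.

\begin{condition}\label{C9}
The functions $\nabla_x\bar\lambda$, $\bar J$, and $\bar q$ are locally Lipschitz in $(\theta,x)$.
\end{condition}

\begin{theorem}\label{hf}
Let $\Delta\to0$ with $\epsilon=o(\Delta)$. Under Condition \ref{C7}, both $\bar\theta$ and $\tilde\theta$ are consistent. If Conditions \ref{C8} and \ref{C9} also hold, then $(\tilde\theta-\theta_0)/\sqrt\epsilon$ has the limit law of Theorem \ref{smce}, with
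\[
\Psi=\int_0^TH_t^TH_tdt,\qquad\Xi=\int_0^TH_t^T\bar q_tH_tdt,\qquad\beta=\int_0^TH_t^T\bar J_tdt .
\]
If in addition $\epsilon=o(\Delta^2)$, then $(\bar\theta-\theta_0)/\sqrt\epsilon$ converges in distribution to $\mathcal N(0,\mathcal I^{-1})$.
\end{theorem}

\begin{proof}
The only new estimate is
\begin{equation}\label{Sbound}
S^2=O_P(\epsilon/\Delta).
\end{equation}
Uniformly in $k$, $F_k(\theta_0)=\sqrt\epsilon(N_{t_k}-N_{t_{k-1}})+O_P(\sqrt\epsilon\Delta)$. It is therefore enough to show that the squared increments of each term of (\ref{Nrep}) have sum $O_P(1)$. For $\mathcal M$ this follows from the It\^o isometry and (\ref{moments}). The second term has total variation $O_P(1)$. For the third, choose $p\ge2$ with $|\psi|^2\le Cw^p$. The drift bound (\ref{lyap}) gives
\[
E[w^p(Y_{t_k});\zeta=T]\le E[w^p(Y_{t_k\wedge\zeta});t<\zeta]\le E[w^p(Y_t);t<\zeta]+C\qquad\text{for }t_k-\rho^2<t<t_k .
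\]
These intervals are disjoint, since $\rho^2=O(\epsilon)=o(\Delta)$. Integrating over them, summing, and using (\ref{moments}), we find
\[
\rho^2\sum_kE[w^p(Y_{t_k});\zeta=T]\le C(1+n\rho^2)=O(1).
\]
This proves (\ref{Sbound}), and in particular $S=o_P(1)$.

By Lemma \ref{quad}, $\|a(\bar\theta)\|$ and $\|a(\tilde\theta)\|$ tend to zero in probability. Meanwhile $\Delta^{-1}\sum_k|a_k(\theta)|^2\to\int_0^T|\Lambda^\theta_t|^2dt$ uniformly on $\bar\Theta$. The limit is continuous and vanishes only at $\theta_0$, so both estimators are consistent.

Condition \ref{C9} bounds the mixed second differences of $\bar\lambda$, so $H_t$ is Lipschitz in $t$, as is $\bar q_t$. Hence $G_t=H_t^T\bar q_t^{-1}+O(\Delta)$ and $\tilde G_t=H_t^T+O(\Delta)$. These functions have jumps of size $O(\Delta)$ at the grid points and bounded derivatives in between, so their total variations are bounded. Theorem \ref{fluct} gives the limits $\mathcal N(0,\mathcal I)$ and $\mathcal N(\beta,\Xi)$ for the two scores. The matrices of the two quadratic forms tend to $\mathcal I$ and $\Psi$, which are positive definite by Condition \ref{C8}.

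Lastly, $\omega(v)\le C|v|\le Cr$ and $r\ge\sqrt\epsilon$, so the error term in (\ref{expansion}) is
\[
r^2\big(r+S+S^2/\sqrt\epsilon\big)O_P(1).
\]
The summand $S^2/\sqrt\epsilon$ is absent for the SMCE. For the MCE it is $O_P(\sqrt\epsilon/\Delta)$, which is $o_P(1)$ when $\epsilon=o(\Delta^2)$. In each case the error is $o_P(r^2)$ at the two points compared in (\ref{compare}), and that comparison completes the proof.
\end{proof}

\section{Conclusions}\label{S:concl}

For fixed $n$, the asymptotics of both estimators rest on two facts: $X$ stays within $O_P(\sqrt\epsilon)$ of its limit, and one linear functional of the difference is asymptotically Gaussian. High-frequency data require only the further bound (\ref{Sbound}). The argument also shows where the two sampling conditions of \cite{GS} enter. The condition $\epsilon=o(\Delta)$ makes the residual at $\theta_0$ small, and $\epsilon=o(\Delta^2)$ makes the dependence of the weights on $\theta$ negligible. We have not addressed the question, raised in \cite{GS}, of relaxing them.

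\section*{Appendix: Proof of Lemma \ref{poisson}}

We use the following classical facts about a uniformly elliptic operator $L$ on a ball, with $C^\alpha$ coefficients and no zero-order term \cite[Theorems 3.5, 6.2, 6.14, 9.11, 9.19]{GT}. The strong maximum principle holds. For a H\"older right side, the Dirichlet problem with zero boundary values has a classical solution, and every $W^{2,r}$ solution is classical. For $1<r<\infty$, with the norms on the left taken over the concentric ball of half the radius,
\begin{equation}\label{interior}
\|u\|_{W^{2,r}}\le C(\sup|u|+\sup|Lu|),\qquad\|u\|_{C^{2,\alpha}}\le C(\sup|u|+\|Lu\|_{C^\alpha}).
\end{equation}
The constants depend on $L$ only through its ellipticity and the $C^\alpha$ norms of its coefficients. We take $r>d-m$, so that the first estimate bounds $\nabla u$.

Let $x$ range over a compact set. As in (\ref{lyap}), for each $p$ there is a closed ball $B_p$ about the origin outside which $L_xw^{p+2}\le-w^p$. Dynkin's formula bounds the long-run time averages of $Ew^p$ for the frozen process, independently of its starting point. By truncation and invariance, $\mu_x$ therefore has all moments.

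\medskip\noindent\emph{Uniqueness.} Suppose that $L_xu$ is a constant $\ell$, that $u=O(w^p)$, and that $u(0)=0$. We claim that $u=0$ and $\ell=0$. We may assume $\ell\ge0$. For $\eta>0$, the function $u-\eta w^{p+2}$ tends to $-\infty$ and is a strict subsolution outside $B_p$, so it attains its maximum in $B_p$. Letting $\eta\to0$, so does $u$. The strong maximum principle proves the claim.

\medskip\noindent\emph{Existence and bounds.} Let $h$ be a locally H\"older function of $y$ with $|h|\le w^p$. On a large ball $\{|y|<R\}$, solve $L_xu_1=-h$ and $L_xu_2=-1$ with zero boundary values. Then $u_2(0)>0$. With $\ell=u_1(0)/u_2(0)$, the function $u=u_1-\ell u_2$ satisfies $L_xu=\ell-h$ and $u(0)=0$. Put $M=|\ell|+\max_{B_p}|u|$. The maximum principle outside $B_p$ gives
\[
|u|\le(1+M)w^{p+2}.
\]

For large $R$, the number $M$ is bounded uniformly in $x$, $h$, and $R$. Otherwise, take a sequence along which $x$ converges and $R,M\to\infty$. By (\ref{interior}), a subsequence of $(u,\ell)/M$ converges, locally uniformly and weakly in $W^{2,r}_{\rm loc}$, to a nonzero pair of the kind just excluded.

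Letting $R\to\infty$ along a subsequence now gives a solution on the whole space with $|\ell|\le C$ and $|u|\le Cw^{p+2}$. Apply (\ref{interior}) on the ball of radius $w(y)^{-p_1}$ about $y$, rescaled to unit size. For $p_1$ large, the rescaled coefficients are bounded in $C^\alpha$ uniformly in $y$. This gives $|\nabla u|\le Cw^{p'}$, and shows that $u$ is bounded in $\mathcal H^2$ when $h$ is bounded in $\mathcal H^0$. It\^o's formula for the stationary frozen process gives $\int L_xu\,d\mu_x=0$, that is, $\ell=\int h\,d\mu_x$. Write $u=\mathcal G_xh$.

\medskip\noindent\emph{Dependence on the parameters.} Suppose that $x_j\to x$, and that $h_j\to h$ pointwise while bounded in $\mathcal H^0$. By the Arzel\`a--Ascoli theorem and uniqueness,
\begin{equation}\label{cont}
\mathcal G_{x_j}h_j\to\mathcal G_xh\ \text{ in }C^2_{\rm loc},\qquad\int h_jd\mu_{x_j}\to\int h\,d\mu_x .
\end{equation}
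For regular $h$, this proves continuity in $(\theta,x,y)$. With $h_x=h(x,\cdot)$ and $u_x=\mathcal G_xh_x$, subtracting the equations at $x$ and $x'$ and using uniqueness gives
\[
u_{x'}-u_x=\mathcal G_x\phi,\qquad\bar h(x')-\bar h(x)=\int\phi\,d\mu_x,\qquad\text{where }\phi=h_{x'}-h_x+(L_{x'}-L_x)u_{x'} .
\]
Let $x'$ be obtained by adding $t$ to the $i$th coordinate of $x$. Then $\phi/t$ is bounded in $\mathcal H^0$ and converges pointwise, as $t\to0$, to $h^{(i)}=\partial_{x_i}h+(\partial_{x_i}L)u$. By (\ref{cont}), $\partial_{x_i}u=\mathcal G_xh^{(i)}$ in $C^2_{\rm loc}$ and $\partial_{x_i}\bar h=\int h^{(i)}d\mu_x$. Both are continuous in $x$, and the former is bounded in $\mathcal H^2$. Consequently $h^{(i)}$ is $C^1$ in $x$ with derivatives bounded in $\mathcal H^0$, and the same argument applied to $h^{(i)}$ gives the second derivatives. All these bounds are locally uniform, so $\bar h,u,\nabla_yu,\nabla^2_yu$ are regular.\qed

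\begin{thebibliography}{99}

\bibitem{BGS} S. Bourguin, S. Gailus, and K. Spiliopoulos. Discrete-time inference for slow-fast systems driven by fractional Brownian motion. arXiv:2007.11665.

\bibitem{GS17} S. Gailus and K. Spiliopoulos. Statistical inference for perturbed multiscale dynamical systems. \emph{Stochastic Process. Appl.} 127 (2017), 419--448.

\bibitem{GS} S. Gailus and K. Spiliopoulos. Discrete-time statistical inference for multiscale diffusions. arXiv:1709.02223. (Statements and numbering refer to the arXiv text.)

\bibitem{GC} V. Genon-Catalot. Maximum contrast estimation for diffusion processes from discrete observations. \emph{Statistics} 21 (1990), 99--116.

\bibitem{GT} D. Gilbarg and N. S. Trudinger. \emph{Elliptic Partial Differential Equations of Second Order}. Springer, 2001.

\bibitem{GLV} R. Guy, C. Lar\'edo, and E. Vergu. Parametric inference for discretely observed multidimensional diffusions with small diffusion coefficient. \emph{Stochastic Process. Appl.} 124 (2014), 51--80.

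\bibitem{Kut} Yu. A. Kutoyants. \emph{Identification of Dynamical Systems with Small Noise}. Kluwer, 1994.

\bibitem{PP} A. Pakes and D. Pollard. Simulation and the asymptotics of optimization estimators. \emph{Econometrica} 57 (1989), 1027--1057.

\bibitem{PSV} G. C. Papanicolaou, D. W. Stroock, and S. R. S. Varadhan. Martingale approach to some limit theorems. In \emph{Papers from the Duke Turbulence Conference}, Duke University, 1977.

\bibitem{PPS} A. Papavasiliou, G. A. Pavliotis, and A. M. Stuart. Maximum likelihood drift estimation for multiscale diffusions. \emph{Stochastic Process. Appl.} 119 (2009), 3173--3210.

\bibitem{PV1} E. Pardoux and A. Yu. Veretennikov. On the Poisson equation and diffusion approximation I. \emph{Ann. Probab.} 29 (2001), 1061--1085.

\bibitem{PV2} E. Pardoux and A. Yu. Veretennikov. On Poisson equation and diffusion approximation 2. \emph{Ann. Probab.} 31 (2003), 1166--1192.

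\bibitem{PS} G. A. Pavliotis and A. M. Stuart. Parameter estimation for multiscale diffusions. \emph{J. Stat. Phys.} 127 (2007), 741--781.

\bibitem{SU} M. S\o rensen and M. Uchida. Small-diffusion asymptotics for discretely sampled stochastic differential equations. \emph{Bernoulli} 9 (2003), 1051--1069.

\bibitem{Sp} K. Spiliopoulos. Fluctuation analysis and short time asymptotics for multiple scales diffusion processes. \emph{Stoch. Dyn.} 14 (2014); arXiv:1306.1499.

\bibitem{SC} K. Spiliopoulos and A. Chronopoulou. Maximum likelihood estimation for small noise multiscale diffusions. \emph{Stat. Inference Stoch. Process.} 16 (2013), 237--266.

\bibitem{vdV} A. W. van der Vaart. \emph{Asymptotic Statistics}. Cambridge University Press, 1998.

\bibitem{Ver} A. Yu. Veretennikov. On polynomial mixing bounds for stochastic differential equations. \emph{Stochastic Process. Appl.} 70 (1997), 115--127.

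\bibitem{XZ} L. Xie and X. Zhang. Uniform-in-time diffusion approximations for multiscale stochastic systems. arXiv:2604.00692.

\end{thebibliography}

\end{document}
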